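\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\spr}{\mathrm{spr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\EQ}{\mathbf{EQ}}
\newcommand{\AND}{\mathbf{AND}}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\hmu}{\widehat{\mu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{Tight Limits for Instance-Optimal CSP Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparsifier of a CSP instance is a reweighting with few nonzero weights that preserves the value of every assignment up to a factor $1\pm\eps$. Sparsifier size has been characterized for worst-case instances (Brakensiek--Guruswami) and for random instances of constant arity (Brakensiek--Guruswami--Putterman). The latter work asks whether it can be characterized for \emph{every individual instance}. We determine how far this is possible.

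For every instance on $n$ variables, one linear program determines the optimal size up to a factor $O(n/\eps^2)$, if the error is allowed to double. Our main result is that the factor $n$ is essentially optimal. Already for the number of monochromatic edges in $3$-colorings of a weighted graph, it is $\Sigma_2^p$-hard to distinguish graphs that have a sparsifier with $n^{1+\delta}$ edges from graphs that need $n^{2-\delta}$ edges merely to preserve the set of proper colorings. Unless the polynomial hierarchy collapses, no lower bound that can be certified with the help of an $\NP$ oracle is always within $n^{1-\delta}$ of the optimum.

We also answer the other three questions of that work in the $r$-partite model. Let $c$ be the arity of the largest AND restriction of the predicate. Random instances with parts of size $n$ have sparsification threshold $n^c$, up to a factor $\poly(r,\log n,\log|D|,1/\eps)$, for every arity $r\le n$ and every domain $D$. For Boolean predicates, spectral sparsifiers have the same threshold. Semi-random instances obey an explicit dichotomy. All three results follow from one structure theorem for low-weight codewords.
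\end{abstract}

\section{Introduction}

\subsection{Background}

Bencz\'ur and Karger \cite{BK96} proved that every graph has a reweighted subgraph of nearly linear size that approximately preserves all cuts. Kogan and Krauthgamer \cite{KK15} extended the question to constraint satisfaction problems. An instance $C$ over a finite domain $D$ has $n$ variables and a list of constraints $C_1,\dots,C_m$ with weights $w_i\ge0$. Each constraint applies a relation $R\subseteq D^r$ to a tuple of variables, and an assignment $\psi\in D^n$ has value
\[
\sat_C(\psi)=\sum_{i=1}^m w_i\,C_i(\psi).
\]
A $(1\pm\eps)$ sparsifier is a new nonnegative weight vector under which every assignment keeps its value up to a factor $1\pm\eps$. Its size is its number of nonzero weights. We write $\spr_\eps(C)$ for the smallest possible size.

Following classifications of special families \cite{FK17,BZ20,KPS25a}, two general results are known.
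\begin{enumerate}
\item Brakensiek and Guruswami \cite{BG25} showed that the \emph{non-redundancy} of a relation determines the worst case of $\spr_\eps$ over unweighted instances, up to $\poly(\log n/\eps)$ factors. Chain length plays this role for weighted instances; see \cite{LMW26,BGP26} for recent refinements. On a single instance, these parameters measure its hardest sub-instance, and they can be far larger than $\spr_\eps(C)$.
\item Brakensiek, Guruswami, and Putterman \cite{BGP25} determined the sparsifiability of \emph{random} instances of every fixed relation. A simple argument locates the answer within a factor $n$. Most of their work goes into removing that factor, by decomposing and sandwiching the relation.
\end{enumerate}
The first open question of \cite{BGP25} is whether such methods lead to an instance-optimal theory. This is our guiding question.
\begin{center}
\emph{How accurately can $\spr_\eps(C)$ be characterized for an arbitrary instance $C$?}
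\end{center}
We show that the answer is a factor of $n^{1\pm o(1)}$, unless the polynomial hierarchy collapses. This contrasts with the worst-case theory. There, the factor $n$ lost in a union bound over all assignments has repeatedly proved removable: for cuts \cite{BK96}, for CSPs \cite{BG25}, and most recently for submodular functions \cite{BCC26}.

\subsection{Our Results}

\paragraph{Arbitrary CSPs}
The \emph{sensitivity} of the $i$th constraint is
\[
s_i=\max\{C_i(\psi)/\sat_C(\psi):\ \sat_C(\psi)>0\},
\]
where an empty maximum is $0$. The total sensitivity $\sum_i s_iw_i$ is a standard source of upper bounds \cite{LS10}. Minimizing it over all sparsifiers turns it into a lower bound as well.

\begin{definition}\label{def:lp}
Let $\sigma_\eps(C)$ be the minimum of $\sum_i s_iu_i$ over all $u\in\mathbb R_{\ge0}^m$ such that $\sum_i u_iC_i(\psi)\in(1\pm\eps)\,\sat_C(\psi)$ for every $\psi$.
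\end{definition}

\begin{theorem}\label{thm:lp}
For every instance $C$ and all $\eps,\eta>0$ with $\eps+\eta<1$,
\[
\spr_\eps(C)\ge \frac{\sigma_\eps(C)}{2}
\qquad\text{and}\qquad
\spr_{\eps+\eta}(C)\le O\!\left(\frac{n\log|D|}{\eta^2}\right)\sigma_\eps(C).
\]
For rational inputs, $\sigma_\eps(C)$ can be computed in polynomial time with an $\NP$ oracle. With the same oracle, a sparsifier meeting the upper bound can be found in expected polynomial time.
\end{theorem}

The theorem also covers sparsifiers that use new constraints, since these can be listed in $C$ with weight zero.

Our main theorem shows that this simple bound is essentially the best possible. Let $\EQ_r=\{0^r,1^r,2^r\}\subseteq\{0,1,2\}^r$. An instance of $\EQ_2$ is a weighted graph, and the value of a $3$-coloring is the weight of its monochromatic edges. Two instances on the same variables \emph{have the same zeros} if the same assignments have value $0$ in both. For $\eps<1$, every $(1\pm\eps)$ sparsifier of $C$ has the same zeros as $C$.

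\begin{theorem}[Main]\label{thm:main}
For every $r\ge2$ and $\delta>0$ there is $\gamma>0$ for which the following problem is $\Sigma_2^p$-hard under deterministic polynomial-time many-one reductions. Given an instance $C$ of $\EQ_r$ on $n$ variables, with polynomially bounded integer weights, distinguish between two cases.
\begin{enumerate}
\item[\textup{YES:}] $C$ has a $(1\pm n^{-\gamma})$ sparsifier that uses at most $n^{r-1+\delta}$ of its own constraints.
\item[\textup{NO:}] Every instance of $\EQ_r$ with the same zeros as $C$ has at least $n^{r-\delta}$ constraints, whether or not they come from $C$.
\end{enumerate}
\end{theorem}

The level of the hierarchy matters here. $\NP$-hardness would leave room for a characterization by a combinatorial parameter that is merely hard to compute. Hardness for $\Sigma_2^p$ rules out short certificates of unsparsifiability.

\begin{corollary}\label{cor:none}
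Fix $r\ge2$, $\delta>0$, and $0<\eps\le\eps'<1$. Suppose a parameter $\tau$ satisfies
\[
\spr_\eps(C)\ge\tau(C)\qquad\text{and}\qquad \spr_{\eps'}(C)\le O(n^{1-\delta})\,\tau(C)
\]
for all instances of $\EQ_r$. Suppose also that the statement $\tau(C)\ge s$ has polynomial-size certificates that can be checked in polynomial time with an $\NP$ oracle. Then $\Sigma_2^p=\Pi_2^p$.
\end{corollary}

Non-redundancy and chain length have certificates of this kind, as does every quantity computable in $\mathsf P^{\NP}$. When $\eps<\eps'$, the parameter $\sigma_\eps/2$ meets all the hypotheses with $n$ in place of $n^{1-\delta}$.

The hardness is not special to $\EQ_r$. Theorem~\ref{thm:boolean} gives a polynomial gap, under non-uniform reductions, for every $\NP$-hard Boolean language with constants whose non-redundancy is polynomially superlinear.

\paragraph{Random CSPs of Growing Arity}
A sharp classification must therefore restrict the relation or the instances. The remaining three questions of \cite{BGP25} ask how far the classification of random instances extends.

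A \emph{random $r$-partite instance} has parts $V_1,\dots,V_r$, each of size $n$, and $m$ constraints drawn independently and uniformly from $V_1\times\dots\times V_r$. A \emph{box} of dimension $j$ is a product of $r$ sets, of which $j$ have two elements and the others have one. The relation $R$ \emph{restricts to} $\AND_j$ if some box of dimension $j$ meets $R$ in exactly one point. Let $c=c(R)$ be the largest such $j$. From now on, relations in the random models are neither empty nor full, so $c\ge1$.

For fixed $R$, the threshold is $n^c$ up to polylogarithmic factors \cite{BGP25}. The hidden constants there are exponential in $r$ and $|D|$, and the second open question asks what happens when the arity grows.

\begin{theorem}\label{thm:arity}
Let $n$ exceed an absolute constant, let $r\le n$, let $R\subseteq D^r$, and let $\eps\in(0,1)$. With probability at least $9/10$, a random $r$-partite instance $C$ with $m$ constraints satisfies
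\[
\Omega(\min(m,n^c))\le\spr_\eps(C)\le\min\Big(m,\ O\Big(\frac{n^c}{\eps^2}\big(c\log n+r(r+1/\eps)\log|D|\big)\Big)\Big).
\]
The implied constants are absolute. In particular, $c$ may grow with $n$.
\end{theorem}

\paragraph{Spectral Sparsifiers}
Let $D=\zo$. For a vector $x$ with entries in $[0,1]$, let $x^\theta$ be the assignment that sets a variable to $1$ when its entry is at least $\theta$. A \emph{spectral} sparsifier \cite{KPS25b} preserves the energy $\sum_i w_i\big(\int_0^1C_i(x^\theta)\,d\theta\big)^2$ up to $1\pm\eps$ for every $x$. The third question asks whether this stronger requirement changes the thresholds.

It does not, either in the $r$-partite model or in the \emph{uniform} model, where each constraint acts on a random tuple of $r$ distinct variables out of $n$.

\begin{theorem}\label{thm:spectral}
Let $R\subseteq\zo^r$, and let $w_{\min}$ and $w_{\max}$ be the least and greatest Hamming weights in $R$. For large $n$, with probability at least $9/10$, a random instance with any number of constraints has a $(1\pm\eps)$ spectral sparsifier of size
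\begin{enumerate}
\item $n^c\poly(r,\log n,1/\eps)$ in the $r$-partite model, for any $r\le n$;
\item $n^{c'}\poly(\log n,1/\eps)$ in the uniform model with $r$ fixed, where $c'=\max(1,w_{\min},r-w_{\max})$.
\end{enumerate}
\end{theorem}

These exponents match the lower bounds of \cite{BGP25} for ordinary sparsifiers.

\paragraph{Semi-Random CSPs}
In the fourth question, an adversary adds up to $pm$ constraints to $m$ random ones. For tuples $y,u$ and $S\subseteq[r]$, write $y[u_S]$ for the tuple that equals $u$ on $S$ and $y$ elsewhere.

\begin{definition}\label{def:fragile}
A relation $R$ is \emph{fragile} if there are $t\in R$ and $t'\notin R$ that differ in a single coordinate $i$, and a tuple $z\in D^r$, such that
\[
z[t_{T\cup\{i\}}]\notin R\quad\text{and}\quad z[t'_{T\cup\{i\}}]\notin R
\qquad\text{for all }T\subseteq[r]\setminus\{i\}\text{ with }|T|<c.
\]
\end{definition}

For example, $\{t\in\zo^3:t_1\vee t_2\}$ is not fragile, and deleting the tuple $110$ makes it fragile. Both relations have $c=1$.

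\begin{theorem}\label{thm:semi}
Fix $R$ and a sufficiently small constant $\eps>0$. Let $n$ be large, let $p\in(0,1)$, and let $C_0$ be a random $r$-partite instance with $m$ constraints. Let $s^*$ be the largest value of $\spr_\eps$ obtainable by adding at most $pm$ $r$-partite constraints of weight one to $C_0$. With probability at least $9/10$, up to a factor $O(\log n)$,
\[
s^*\approx\begin{cases}
\min(m,n^c)+p\cdot\min(m,n^{c+1})&\text{if $R$ is fragile},\\
\min(m,n^c)&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\paragraph{Related Work}
Grigorescu and Moayyedi \cite{GM25} proved that finding a smallest one-sided unweighted sparsifier of a linear code is $\NP$-hard. Inapproximability at the second level of the hierarchy was developed by Umans \cite{Uma99}, Ta-Shma, Umans, and Zuckerman \cite{TUZ07}, and Dick and Umans \cite{DU09}, for problems such as succinct set cover and DNF minimization. We take from that work the idea of encoding the existential witness so that every small solution is defeated by refuting a short list of candidates. Those problems ask for a cover. We need in addition a two-sided approximation in the YES case, a single relation of bounded arity, and a lower bound against constraints that do not occur in the input.

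\subsection{Technical Overview}

\subsubsection{Hiding a Good Sample}

Consider a CSP with one constraint for each $z\in\F_q^t$. Its assignments are low-degree polynomials $Q$, and the constraint $z$ is satisfied when $Q(z)\ne0$. This instance needs many constraints, since any small set of points lies in the zero set of a nonzero $Q$. However, the $q$ points of a low-degree curve form an excellent sample for every $Q$ that does not vanish on the whole curve.

Given a formula $\exists a\,\forall b\,\varphi(a,b)$, we attach curves to the candidates $a$. We allow a nonzero $Q$ only if it comes with a refutation $b$ for each candidate whose curve it could contain. If the formula is true, the curve of a correct $a$ is a sparsifier. If it is false, every $Q$ is allowed and no small sparsifier exists.

A gap of $n^{1-\delta}$ requires checking this rule with a circuit of nearly linear size, although there are superpolynomially many candidates. We use the curves of Parvaresh and Vardy \cite{PV05}, as analyzed by Guruswami, Umans, and Vadhan \cite{GUV09}. The candidates to be refuted then come from the roots of one univariate polynomial, and a B\'ezout identity certifies that a list of roots is complete. Finally, selector variables let about $n^{r-1}$ copies of the instance share one circuit, so that the cost of the circuit is negligible.

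\subsubsection{Sandwiching One Codeword at a Time}

The upper bounds of \cite{BGP25} sandwich the relation separately for each dominant tuple and each restriction of the domain. We keep the sandwiching idea, and apply it directly to the set $F\subseteq[n]^r$ of constraints satisfied by one assignment.

Suppose $F$ has density $\lambda n^{-c}$ with $\lambda\ll n/r$. We show that $F$ is covered by $O(\lambda)$ subcubes of codimension $c$, and that it contains every point lying in exactly one of them. The proof compares a point of $F$ with a random point, which takes the place of the dominant tuple and avoids all exponential losses. Theorems~\ref{thm:arity} and~\ref{thm:semi}, and the $r$-partite case of Theorem~\ref{thm:spectral}, rest on this description.

\subsection{Open Questions}
\begin{enumerate}
\item Our reduction uses relations for which finding an assignment of value zero is $\NP$-hard. Can the factor $n$ be improved for tractable relations, such as directed cuts?
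\item What are the analogues of Theorems~\ref{thm:arity} and~\ref{thm:semi} in the uniform model? What happens in the $r$-partite model when $r>n$?
\end{enumerate}

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lp} proves Theorem~\ref{thm:lp}, and Section~\ref{sec:hard} proves the hardness results. Sections~\ref{sec:arity}, \ref{sec:spectral}, and~\ref{sec:semi} treat growing arity, spectral sparsifiers, and semi-random instances. They can be read independently of Sections~\ref{sec:lp} and~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We assume $|D|\ge2$. Outside the random models, a constraint may repeat a variable. This is not used in Theorem~\ref{thm:main} when $r=2$.

In a random model, $\mu$ is the uniform distribution on all possible constraints. In the $r$-partite model we identify these with $[n]^r$. The \emph{codeword} of an assignment is the set of all possible constraints that it satisfies. The empirical distribution of a sample of constraints is denoted $\hmu$.

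\subsection{Concentration Bounds}
\begin{claim}[Bernstein's inequality]\label{clm:bern}
Let $X$ be a sum of independent random variables, each within $b$ of its mean, and suppose $X$ has variance at most $v$. Then for $a>0$,
\[
\Pr[|X-\mathbb EX|\ge a]\le2\exp\left(-\frac{a^2}{2v+2ab/3}\right).
\]
\end{claim}

\section{Sparsifiability of Arbitrary Instances}\label{sec:lp}

In this section we prove Theorem~\ref{thm:lp}.

\subsection{Proof of the Lower Bound}
Let $u$ be a $(1\pm\eps)$ sparsifier of minimum size. Evaluating it on the assignment that attains $s_i$ gives $s_iu_i\le1+\eps$. Since $u$ is feasible in Definition~\ref{def:lp}, we get $\sigma_\eps(C)\le(1+\eps)\spr_\eps(C)$.

\subsection{Proof of the Upper Bound}
We apply sensitivity sampling to an optimal solution $u$. Let $K=5\ln(8|D|^n)/\eta^2$. Keep constraint $i$ independently with probability $p_i=\min(1,Ks_iu_i)$, and give it weight $u_i/p_i$ if it is kept.

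An assignment of value zero in $C$ has value zero under $u$, and hence in the sample. Now fix any other assignment $\psi$ and divide all values by $\sat_C(\psi)$. The sampled value has mean in $1\pm\eps$. Each constraint with $0<p_i<1$ contributes at most $u_is_i/p_i=1/K$, so the variance is at most $2/K$. By Claim~\ref{clm:bern}, a deviation of $\eta$ has probability at most $2e^{-\eta^2K/5}=|D|^{-n}/4$.

The sample is therefore a $(1\pm(\eps+\eta))$ sparsifier with probability at least $3/4$. By Markov's inequality, it has size at most $2K\sigma_\eps(C)$ with probability at least $1/2$. Both hold with probability at least $1/4$.

For the algorithmic claims, an $\NP$ oracle computes each $s_i$ by binary search. It also finds an assignment whose inequality a given $u$ violates, if one exists. The ellipsoid method \cite{GLS88} thus solves the program in polynomial time. We then sample repeatedly until the oracle confirms that a small sample is a sparsifier. \qed

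\section{Hardness of Instance-Optimal Sparsification}\label{sec:hard}

We reduce from the $\Sigma_2^p$-complete problem of deciding whether $\exists a\,\forall b\ \varphi(a,b)=1$ for a Boolean circuit $\varphi$. After padding, $a,b\in\zo^k$, the circuit has at most $k$ gates, and $k$ is large. We call $a$ \emph{refutable} if $\varphi(a,b)=0$ for some $b$. The formula is false exactly when every $a$ is refutable.

\subsection{Admissible Polynomials}

Fix a large constant $t$. Let $q$ be the power of two with $k^t\le q<2k^t$, and put
\[
h=\lfloor q/k^2\rfloor,\qquad L=h^t\ge\frac{q^t}{2^tk^{2t}}\ge q^{t-3}.
\]
Let $E\in\F_q[Y]$ be irreducible of degree $k$. In characteristic two, such a polynomial can be found in deterministic polynomial time \cite{Sho90}. Put $\K=\F_q[Y]/(E)$. Let $\pi:\K\to\zo^k$ be the surjection that reads the first bit of each of the $k$ coefficients.

Let $\mathcal P$ be the space of polynomials over $\F_q$ in $t$ variables with all individual degrees less than $h$. It has dimension $L$. For $Q\in\mathcal P$, define
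\[
Q^*(Z)=Q(Z,Z^h,\dots,Z^{h^{t-1}}).
\]
Distinct monomials of $Q$ become distinct powers of $Z$. So $Q^*$ has the same coefficients as $Q$, and its degree is less than $L$.

\begin{definition}
A polynomial $Q\in\mathcal P$ is \emph{admissible} if $Q=0$, or if $\pi(f)$ is refutable for every root $f\in\K$ of $Q^*$.
\end{definition}

\begin{lemma}\label{lem:poly}
The following hold.
\begin{enumerate}
\item Every nonzero $Q\in\mathcal P$ vanishes on at most a $t/k$ fraction of $\F_q^t$.
\item If the formula is true, there is a map $g:\F_q\to\F_q^t$ such that every nonzero admissible $Q$ has $Q(g(\alpha))=0$ for at most a $t/k$ fraction of $\alpha\in\F_q$.
\item If the formula is false, then for every $S\subseteq\F_q^t$ with $|S|<L$, some nonzero admissible $Q$ vanishes on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The total degree of $Q$ is at most $th\le tq/k$, so the first item follows from the Schwartz--Zippel lemma.

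For the second item, choose $f\in\K$ such that $\pi(f)$ is not refutable. For $0\le j<t$, let $g_j\in\F_q[Y]$ be the representative of $f^{h^j}$ of degree less than $k$. Put $g=(g_0,\dots,g_{t-1})$. Modulo $E$, the polynomial $Q(g(Y))$ equals $Q^*(f)$, which is nonzero by admissibility. Hence $Q(g(Y))$ is a nonzero polynomial of degree at most $thk\le tq/k$.

If the formula is false, every member of $\mathcal P$ is admissible. Vanishing on $S$ imposes fewer than $\dim\mathcal P$ homogeneous linear conditions, which gives the third item.
\end{proof}

\subsection{Certifying Admissibility}

\begin{lemma}\label{lem:circuit}
In time polynomial in $k$, one can construct a nondeterministic Boolean circuit that accepts $\xi\in\zo^{\F_q^t}$ if and only if $\xi$ is the indicator of $\{z:Q(z)\ne0\}$ for some admissible $Q$. Its size is at most $q^{t+1}k^{O(1)}$, where the exponent of $k$ does not depend on $t$.
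\end{lemma}

\begin{proof}
Let $\kappa=\log_2|\K|=k\log_2q$ and $W_0=Z$. The circuit guesses
\begin{itemize}
\item a polynomial $Q\in\mathcal P$;
\item polynomials $W_1,\dots,W_\kappa,U_1,\dots,U_\kappa,A,B\in\K[Z]$ of degree at most $2L$;
\item triples $(e_j,f_j,b_j)\in\zo\times\K\times\zo^k$ for $j\in[L]$.
\end{itemize}
It evaluates $Q$ on $\F_q^t$ and compares the result with $\xi$. If $Q\ne0$, it also checks that
\begin{align}
W_{j-1}^2&=U_jQ^*+W_j&&\text{for all }j\in[\kappa],\label{eq:square}\\
AQ^*+B(W_\kappa-Z)&=\textstyle\prod_{j=1}^L(Z-f_j)^{e_j},\label{eq:bezout}\\
\varphi(\pi(f_j),b_j)&=0&&\text{whenever }e_j=1.\label{eq:refute}
\end{align}

Suppose the checks pass with $Q\ne0$, and let $f\in\K$ be a root of $Q^*$. By \eqref{eq:square}, $W_\kappa(f)=f^{|\K|}=f$. So the left side of \eqref{eq:bezout} vanishes at $f$, and $f=f_j$ for some $j$ with $e_j=1$. By \eqref{eq:refute}, $\pi(f)$ is refutable. Thus $Q$ is admissible.

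Conversely, let $Q\ne0$ be admissible. Choose $U_j$ and $W_j$ by division with remainder. Then
\[
\gcd(Q^*,W_\kappa-Z)=\gcd(Q^*,Z^{|\K|}-Z)=\prod_{f\in\K:\,Q^*(f)=0}(Z-f).
\]
There are fewer than $L$ such roots. List them with their refutations, and take $A,B$ from B\'ezout's identity. All checks pass.

It remains to bound the size. Evaluating $Q$ one variable at a time takes $O(tq^th)$ operations in $\F_q$. Polynomials of degree $d$ over any ring can be multiplied by an explicit circuit with $O(d\log^2d)$ ring operations \cite{CK91}. Using a product tree for \eqref{eq:bezout}, the polynomial identities cost $O((\kappa+\log L)L\log^2L)$ operations in $\K$. Each field operation takes $\poly(\kappa)$ gates, and \eqref{eq:refute} takes $O(Lk)$ gates. For large $k$, each of $t$, $\log_2q$, and $\log_2L$ is at most $k$. The bound follows from $h\le q$ and $L\le q^t$.
\end{proof}

\subsection{From the Circuit to a Graph}

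Let $N=q^{t+2}$. The graph below contains a triangle $p_0,p_1,p_2$. Since $\EQ_r$ is invariant under permuting the colors, we always name the colors of a proper coloring so that $p_j$ has color $j$.

\begin{lemma}\label{lem:graph}
If $t$ is large enough, one can construct in polynomial time a graph $G$ with at most $N$ vertices and at most $N$ edges, containing vertices $x_z$ for $z\in\F_q^t$, with the following properties.
\begin{enumerate}
\item In every proper $3$-coloring, each $x_z$ has color $1$ or $2$. The sets $\{z:x_z\text{ has color }1\}$ that occur are exactly the sets $\{z:Q(z)\ne0\}$ with $Q$ admissible.
\item Every vertex other than $p_2$ and the $x_z$ has color $0$ or $1$ in some proper coloring in which all the $x_z$ have color $2$.
\end{enumerate}
\end{lemma}

The second property will prevent a sparsifier from exploiting the internal vertices of the circuit.

\begin{proof}
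Write the circuit of Lemma~\ref{lem:circuit} as a $3$-CNF of linear size with auxiliary variables. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the not-all-equal constraints $\mathrm{NAE}(\ell_1,\ell_2,s)$ and $\mathrm{NAE}(\neg s,\ell_3,0)$, where $s$ is a new variable.

We use the usual reduction to coloring. For each Boolean variable, create two adjacent vertices for its literals and join both to $p_2$. The vertex $p_0$ represents the constant $0$. For each NAE constraint, create a triangle and join its $j$th vertex to the $j$th argument.

If the three arguments have the same color, the triangle cannot be colored. Otherwise it can, and any prescribed vertex of the triangle can receive a color in $\zo$. Indeed, if its argument has color $j$, give it color $1-j$. Give color $j$ to a vertex whose argument has color $1-j$, and give color $2$ to the third vertex.

Finally, for each $z$, add a vertex $x_z$ joined to $p_0$ and a vertex $x'_z$ joined to $p_1$. Make $x_z$, $x'_z$, and the literal $\neg\xi_z$ into a triangle. If $\xi_z=1$, the colors of $(x_z,x'_z)$ are forced to be $(1,2)$. If $\xi_z=0$, they are forced to be $(2,0)$. This proves the first property.

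For the second, take an accepting computation with $Q=0$. The vertices $p_0,p_1$, all literals, and all $x'_z$ have colors in $\zo$, and the NAE triangles were handled above. The size of $G$ is $q^{t+1}k^{O(1)}$, which is at most $N$ for large $t$ because $q\ge k^t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $t>5/\delta$ and large enough for Lemma~\ref{lem:graph}. Add to $G$ a set of $N$ \emph{selector} vertices, each joined to $p_2$. The resulting graph has $n\in[N,2N]$ vertices, which are the variables of $C$. Put $M=\binom N{r-1}q^t$. There are two kinds of constraints.
\begin{itemize}
\item Each edge $\{u,v\}$ gives a \emph{hard} constraint $\EQ_r(u,v,\dots,v)$ of weight $kM$.
\item Each set $J$ of $r-1$ selectors and each $z\in\F_q^t$ give a \emph{soft} constraint on $J\cup\{x_z\}$ of weight $1$.
\end{itemize}
The soft constraints have total weight $M$. In a proper coloring, every selector has color $0$ or $1$. If $s$ selectors have color $1$ and the coloring corresponds to the admissible polynomial $Q$, its value is
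\begin{equation}\label{eq:value}
\binom s{r-1}\cdot|\{z:Q(z)\ne0\}|.
\end{equation}

\paragraph{The formula is false.}
Let $H$ be any instance of $\EQ_r$ with the same zeros as $C$, and discard its constraints of weight zero. Fix a set $J$ of $r-1$ selectors. Let $S$ be the set of $z$ for which $H$ has a constraint with variable set $J\cup\{x_z\}$. We claim that $|S|\ge L$.

Otherwise, Lemma~\ref{lem:poly} gives a nonzero admissible $Q$ that vanishes on $S$ but not everywhere. Take a proper coloring that corresponds to $Q$, gives color $1$ to $J$, and gives color $0$ to the other selectors. By \eqref{eq:value} its value is positive. So the variable set $X$ of some constraint of $H$ is monochromatic.

If $X$ omits a selector of $J$, recolor that selector with $0$. The value in $C$ drops to zero while $X$ stays monochromatic, a contradiction. Hence $J\subseteq X$, all of $X$ has color $1$, and $X\setminus J$ has at most one vertex.

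Suppose there is such a vertex $v$. As it has color $1$, it is neither $p_2$ nor a selector. It is not an $x_z$ either, since then $z\in S$ and $x_z$ has color $2$. By Lemma~\ref{lem:graph}, some proper coloring of $G$ gives every $x_z$ color $2$ and gives $v$ a color $j\in\zo$. If instead $X=J$, take any proper coloring that gives every $x_z$ color $2$, and let $j=0$. In both cases, give every selector color $j$. The value in $C$ is zero and $X$ is monochromatic, which is again a contradiction.

This proves the claim. Summing over $J$ and using $q\le n^{1/t}$, the size of $H$ is at least
\[
\binom N{r-1}L=\Omega(n^r/q^5)\ge n^{r-\delta}.
\]

\paragraph{The formula is true.}
Let $g$ be the map from Lemma~\ref{lem:poly}. Keep all hard constraints with their weights. For every $J$ and every $\alpha\in\F_q$, put weight $q^{t-1}$ on the soft constraint on $J\cup\{x_{g(\alpha)}\}$, adding the weights if points repeat. The soft constraints again have total weight $M$. The size is at most $2N+qN^{r-1}\le n^{r-1+\delta}$.

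An improper coloring has value at least $kM$ in $C$, and the reweighting changes its value by at most $M$. For a proper coloring with $Q=0$, both values are zero. For a proper coloring with $Q\ne0$, the first two items of Lemma~\ref{lem:poly} place both values in
\[
[1-t/k,\ 1]\cdot\binom s{r-1}q^t.
\]
So the reweighting is a $(1\pm2t/k)$ sparsifier. As $n\le2(2k^t)^{t+2}$, we have $2t/k\le n^{-\gamma}$ for some $\gamma=\gamma(t)>0$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:none}]
Apply Theorem~\ref{thm:main} with $\delta/3$. For large $n$, YES instances have $\tau(C)\le n^{r-1+\delta/3}$, and NO instances have $\tau(C)=\Omega(n^{r-1+2\delta/3})$. So the formula is false if and only if $\tau(C)\ge n^{r-1+\delta/2}$. By hypothesis this condition is in $\Sigma_2^p$, and therefore $\Pi_2^p\subseteq\Sigma_2^p$.
\end{proof}

\subsection{Boolean Constraint Languages}

Let $\Gamma$ be a finite set of Boolean relations containing $\{0\}$ and $\{1\}$, and let $\overline\Gamma$ be the set of their complements. We call $\Gamma$ \emph{$\NP$-hard} if $\overline\Gamma$ is not Horn, dual Horn, bijunctive, or affine. Schaefer \cite{Sch78} showed that every Boolean relation is then an existentially quantified conjunction of constraints from $\overline\Gamma$. An instance is \emph{non-redundant} if each of its constraints is the only one satisfied by some assignment.

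\begin{theorem}\label{thm:boolean}
Let $\Gamma$ be $\NP$-hard. Suppose that, for some $\beta>0$ and all large $\nu$, it has a non-redundant instance with $\nu$ variables and at least $\nu^{1+\beta}$ constraints. Then there is $\gamma>0$ for which the following is $\Sigma_2^p$-hard under non-uniform polynomial-time reductions. Given an instance $C$ of $\Gamma$ and a number $s$, distinguish $\spr_{n^{-\gamma}}(C)\le s$ from the case that every sub-instance with the same zeros as $C$ has at least $sn^\gamma$ constraints.
\end{theorem}

\begin{proof}
Let $r$ be the largest arity in $\Gamma$. Put $\nu=\lceil q^{7/\beta}\rceil$, and take $t$ so large that $\nu^{r+2}\le q^t$. Delete one constraint from a non-redundant instance on $\nu$ variables. This leaves an instance $B$ with $d$ constraints, where $\nu^{1+\beta}/2\le d\le O(\nu^r)$. It has an assignment $\psi_0$ that satisfies no constraint, and assignments $\psi_1,\dots,\psi_d$ such that $\psi_j$ satisfies only the $j$th. These data are the advice.

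The soft constraints form disjoint copies $B_z$ of $B$, one for each $z\in\F_q^t$, with unit weights. Consider the following condition: for some $j\in[d]$ and some admissible $Q$, each $B_z$ is assigned $\psi_j$ if $Q(z)\ne0$, and $\psi_0$ otherwise. By Lemma~\ref{lem:circuit}, it has a nondeterministic circuit of size $O(q^{t+2}+d\nu\log d+q^t\nu)=O(q^{t+2}\nu)$. Apply Schaefer's theorem to each gate. This gives $O(q^{t+2}\nu)$ hard constraints from $\Gamma$ that can all be left unsatisfied exactly when the condition holds. Give each of them weight $kdq^t$.

If the formula is true, keep the hard constraints and put weight $q^{t-1}$ on the copy $B_{g(\alpha)}$ for each $\alpha$. As before, this is a $(1\pm2t/k)$ sparsifier. Its size is at most some $s=O(q^{t+2}\nu)$.

If the formula is false, the third item of Lemma~\ref{lem:poly} forces a sub-instance with the same zeros to retain at least $L$ copies of each constraint of $B$. Its size is at least $dL\ge\nu q^{t+4}/2\ge sq$. Since $n$ is polynomial in $k$ and $q\ge k$, the theorem follows.
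\end{proof}

\section{Sparsifiability of Random Instances of Growing Arity}\label{sec:arity}

In this section we prove Theorem~\ref{thm:arity}. Throughout, $n\ge\max(r,2)$.

\subsection{Proof of the Lower Bound}

The argument of \cite{BGP25} has no dependence on $r$. We recall it in a form that also applies to semi-random instances.

\begin{lemma}\label{lem:lower}
With probability at least $0.99$ over $m$ random $r$-partite constraints, every $r$-partite instance $C$ containing them has $\spr_\eps(C)=\Omega(\min(m,n^c))$ for all $\eps<1$.
\end{lemma}

\begin{proof}
Take a box that meets $R$ only in the tuple $t$, with two-element sides indexed by a set $S$ of size $c$. Given $a\in[n]^S$, define an assignment as follows. For $i\in S$, give the variable $a_i\in V_i$ the symbol $t_i$, and give the rest of $V_i$ the other symbol of that side. For $i\notin S$, give all of $V_i$ the symbol $t_i$.

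This assignment satisfies exactly the constraints $v$ with $v_S=a$. So a sparsifier needs one constraint for each projection $v_S$ that occurs in $C$. Each of the first $\min(m,\lceil n^c/2\rceil)$ random constraints has a new projection with conditional probability at least $1/2$. A Chernoff bound completes the proof.
\end{proof}

\subsection{The Structure of Low-Weight Codewords}

Call a subset of an $r$-fold product \emph{$c$-tame} if no box of dimension greater than $c$ meets it in exactly one point. The relation $R$ is $c$-tame by definition.

Every codeword $F\subseteq[n]^r$ is $c$-tame too. If a box meets $F$ in exactly one point, then on each two-element side the two variables carry different symbols. The assignment therefore maps the box to one of the same dimension that meets $R$ in exactly one point.

\begin{fact}\label{fact:tame}
Let $F$ be $c$-tame.
\begin{enumerate}
\item For every $u\in F$ and every $y$, there is $S$ with $|S|\le c$ and $y[u_S]\in F$.
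\item Let $|S|=c$, and let $y,y'$ differ in at most one coordinate. If $y[u_T]\notin F$ and $y'[u_T]\notin F$ for all $T\subsetneq S$, then $y[u_S]\in F$ if and only if $y'[u_S]\in F$.
\end{enumerate}
\end{fact}

\begin{proof}
For the first item, take a minimal $S$ with $y[u_S]\in F$. The points $y[u_T]$ with $T\subseteq S$ form a box of dimension $|S|$ that meets $F$ once.

For the second, suppose exactly one of $y[u_S]$ and $y'[u_S]$ is in $F$. Then $y$ and $y'$ differ in a coordinate outside $S$. By the hypothesis, they differ from $u$ in every coordinate of $S$. So the points $y[u_T]$ and $y'[u_T]$ with $T\subseteq S$ form a box of dimension $c+1$ that meets $F$ once, a contradiction.
\end{proof}

A \emph{flat} is a set $\{v\in[n]^r:v_S=a\}$ with $|S|=c$. It has measure $n^{-c}$, and two distinct flats intersect in measure at most $n^{-c-1}$.

\begin{theorem}\label{thm:structure}
Let $F\subseteq[n]^r$ be nonempty and $c$-tame, where $1\le c\le r$, and let $\lambda=n^c\mu(F)$. Then $\lambda\ge1/4$. If $\lambda\le n/(256r)$, there is a family of at most $16\lambda$ flats such that
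\begin{enumerate}
\item every point of $F$ lies in at least one of them;
\item every point that lies in exactly one of them belongs to $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $u\in F$, and let $y$ be uniform in $\prod_i([n]\setminus\{u_i\})$. The point $y[u_T]$ is uniform among the $(n-1)^{r-|T|}$ points that agree with $u$ exactly on $T$. These sets of points are disjoint for different $T$. Since $(1-1/n)^r\ge1/4$, for $0\le j\le r$ we get
\begin{equation}\label{eq:count}
\Pr\big[\exists T:\ |T|\le j,\ y[u_T]\in F\big]\le\frac{|F|}{(n-1)^{r-j}}\le4n^j\mu(F).
\end{equation}
For $j=c$ the left side equals $1$ by Fact~\ref{fact:tame}, so $\lambda\ge1/4$. Assume from now on that $\lambda\le n/(256r)$. In particular, $n\ge64$. Call a flat \emph{heavy} if $F$ contains at least $1/8$ of it. We show that the heavy flats form the required family.

\emph{Every $u\in F$ lies in a heavy flat.} Call $y$ \emph{good} if $y[u_T]\notin F$ whenever $|T|<c$. By \eqref{eq:count}, a random $y$ fails to be good with probability at most $4\lambda/n\le1/(64r)$. Draw $y$ and $y'$ independently, and change $y$ into $y'$ one coordinate at a time. Each of the $r+1$ points on this path has the same distribution as $y$, so with probability at least $1/2$ all are good.

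Fix a $y$ for which this holds with probability at least $1/2$ over $y'$. By Fact~\ref{fact:tame} and goodness, $y[u_S]\in F$ for some $S$ of size exactly $c$. On a good path, the second item of Fact~\ref{fact:tame} applies at each step and gives $y'[u_S]\in F$. Thus $F$ has at least $(n-1)^{r-c}/2\ge n^{r-c}/8$ points in the flat $\{v:v_S=u_S\}$.

\emph{There are few heavy flats.} For any $\ell\le n/8$ distinct heavy flats, inclusion--exclusion gives
\[
\lambda\ge\frac\ell8-\frac{\ell^2}{2n}\ge\frac\ell{16}.
\]
Since $\lfloor n/8\rfloor>16\lambda$, the number of heavy flats is at most $16\lambda\le n/(16r)$.

\emph{A point in exactly one heavy flat belongs to $F$.} Call a value \emph{special} in coordinate $i$ if some heavy flat fixes coordinate $i$ to that value. Each coordinate has at most $n/(16r)$ special values. Suppose that $\{v:v_S=u_S\}$ is the only heavy flat containing $u$. At most $1/16$ of its points have a special coordinate outside $S$. So there is a point $y$ with no special coordinate such that $y[u_S]\in F$.

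Change the coordinates of $y$ outside $S$ into those of $u$, one at a time. Let $\tilde y$ be any point on this path, and let $T\subsetneq S$. Every special coordinate of $\tilde y[u_T]$ agrees with $u$. A heavy flat containing $\tilde y[u_T]$ would therefore contain $u$, and would equal $\{v:v_S=u_S\}$. This is impossible, since the coordinates of $\tilde y[u_T]$ in $S\setminus T$ are not special. Hence $\tilde y[u_T]$ is in no heavy flat, and so it is not in $F$. The second item of Fact~\ref{fact:tame} now applies at each step and gives $u\in F$.
\end{proof}

\subsection{Proof of the Upper Bound}

We use a multiplicative form of the bracketing argument from empirical process theory. We state it for unions of two sets, which Section~\ref{sec:spectral} needs.

\begin{definition}
A family $\mathcal F$ of sets is \emph{$(\eta,\Lambda)$-sandwiched} if the following hold. Every nonempty member has measure at least $1/\Lambda$. For every $P\ge1/\Lambda$, there are at most $e^{\Lambda P}$ pairs $A\subseteq B$, each with $\mu(B\setminus A)\le\eta P$, such that every nonempty $F\in\mathcal F$ with $\mu(F)\le P$ satisfies $A\subseteq F\subseteq B$ for one of the pairs.
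\end{definition}

\begin{lemma}\label{lem:sample}
Let $\mathcal F$ be $(\eta,\Lambda)$-sandwiched with $\eta\le1$, and draw $m\ge100\Lambda/\eta^2$ independent samples from $\mu$. With probability at least $0.99$,
\[
\hmu(F\cup F')\in(1\pm6\eta)\,\mu(F\cup F')\qquad\text{for all }F,F'\in\mathcal F.
\]
\end{lemma}

\begin{proof}
Consider the scale $P=2^j/\Lambda$, where $j\ge0$. After discarding unused pairs, every pair has $\mu(B)\le2P$. Any two pairs give the sets $A\cup A'$ and $B\cup B'$. There are at most $2e^{2\Lambda P}$ such sets, each of measure at most $4P$. By Claim~\ref{clm:bern}, $\hmu$ and $\mu$ differ by more than $\eta P$ on a given one with probability at most $2e^{-\eta^2Pm/9}$. Over all sets and scales, the failure probability is at most $\sum_{j\ge0}4e^{-9\cdot2^j}<0.01$.

We may assume that $F$ and $F'$ are nonempty. Take the least scale with $P\ge\max(\mu(F),\mu(F'))$, so that $P\le2\mu(F\cup F')$. We have $A\cup A'\subseteq F\cup F'\subseteq B\cup B'$ for two pairs at this scale. The error on $F\cup F'$ is therefore at most $3\eta P$.
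\end{proof}

\begin{lemma}\label{lem:sandwich}
For $\eta\le1$, the $r$-partite codewords of $R$ are $(\eta,\Lambda)$-sandwiched with
\[
\Lambda=O\big(n^c(c\log n+r(r+1/\eta)\log|D|)\big).
\]
\end{lemma}

\begin{proof}
Nonempty codewords have measure at least $n^{-c}/4$ by Theorem~\ref{thm:structure}. So it suffices to treat $P=\lambda n^{-c}$ with $\lambda\ge1/4$. Let $\lambda_0=n\cdot\min(1/(256r),\eta/128)$.

Suppose $\lambda\le\lambda_0$. For each family of at most $16\lambda$ flats, let $B$ be their union, and let $A$ be the set of points in exactly one of them. By Theorem~\ref{thm:structure}, these pairs sandwich all nonempty codewords of measure at most $P$. They satisfy
\[
\mu(B\setminus A)\le\tfrac12(16\lambda)^2n^{-c-1}=128(\lambda/n)P\le\eta P.
\]
The number of pairs is at most $((rn)^c+1)^{16\lambda}=\exp(O(Pn^c\,c\log n))$.

If $\lambda>\lambda_0$, use the pair $(F,F)$ for every codeword $F$. The logarithm of the number of pairs is at most $nr\ln|D|\le Pn^c(n/\lambda_0)\,r\ln|D|$, and $n/\lambda_0=O(r+1/\eta)$.
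\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arity}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, let $\eta=\eps/20$ and $m_0=\lceil100\Lambda/\eta^2\rceil$. If $m\le m_0$, keep every constraint. Otherwise, apply Lemma~\ref{lem:sample} with $F=F'$, once to all $m$ constraints and once to the first $m_0$. Both samples approximate $\mu$ within $1\pm6\eta$ on every codeword. So the first $m_0$ constraints, each with weight $m/m_0$, form a $(1\pm\eps)$ sparsifier.
\end{proof}

\section{Spectral Sparsifiability of Random Instances}\label{sec:spectral}

In this section we prove Theorem~\ref{thm:spectral}. Fix a vector $x$, and let $F_\theta$ be the codeword of $x^\theta$. The energy of $x$ with respect to $\mu$ is
\[
\mathcal E_\mu(x)=\int_0^1\!\!\int_0^1\mu(F_\theta\cap F_{\theta'})\,d\theta\,d\theta',
\]
and likewise for $\hmu$. The approach of \cite{KPS25b} preserves each of these intersections multiplicatively. We need only a weaker estimate in the style of the expander mixing lemma. As in the work of Bilu and Linial \cite{BL06}, it suffices at a logarithmic cost.

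\begin{claim}\label{clm:mixing}
Suppose $\hmu$ preserves the measures of $F$, $F'$, and $F\cup F'$ within $1\pm\zeta$, where $\zeta\le1$. Then
\[
|\hmu(F\cap F')-\mu(F\cap F')|\le\sqrt{8\zeta\,\mu(F)\mu(F')}.
\]
\end{claim}

\begin{proof}
Say $\mu(F)\le\mu(F')$. By inclusion--exclusion, the error is at most $4\zeta\mu(F')$. It is also at most $2\mu(F)$, because both numbers lie in $[0,2\mu(F)]$. Take the geometric mean of the two bounds.
\end{proof}

\begin{lemma}\label{lem:energy}
We have $\big(\int_0^1\sqrt{\mu(F_\theta)}\,d\theta\big)^2\le K\,\mathcal E_\mu(x)$, where $K=O(r^2\log n)$ in the $r$-partite model and $K=O_r(\log n)$ in the uniform model.
\end{lemma}

\begin{proof}
In the $r$-partite model, let $p_{i,b}(\theta)$ be the fraction of $V_i$ that $x^\theta$ sets to $b$. Each of these $2r$ functions is monotone and takes values in $\{0\}\cup[1/n,1]$. So $[0,1]$ splits into $O(r^2\log n)$ intervals, on each of which every $p_{i,b}$ is identically zero or varies by a factor of at most $1+1/r$.

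Let $I$ be one of these intervals, and let $P_I=\max_{\theta\in I}\mu(F_\theta)$. The threshold sets are nested, so the variables of $V_i$ that equal $b$ throughout $I$ form a fraction $\min_Ip_{i,b}$. Hence the constraints satisfied throughout $I$ have measure at least
\[
\sum_{t\in R}\prod_{i=1}^r\min_Ip_{i,t_i}\ge(1+1/r)^{-r}P_I\ge P_I/e.
\]
It follows that $\mathcal E_\mu(x)\ge\sum_I|I|^2P_I/e$. The integral in the lemma is at most $\sum_I|I|\sqrt{P_I}$, and the Cauchy--Schwarz inequality gives the claim.

In the uniform model, split $[0,1]$ into $O(r+\log n)$ intervals as follows. On each interval, the number of ones and the number of zeros are each either constant or confined to a range $[a,2a]$ with $a\ge2r$. The products above become falling factorials. Replacing a count by its minimum loses at most a factor $4$ in each of the $r$ terms. The same proof then applies with $4^r$ in place of $e$.
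\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
We first check that the uniform codewords are $(\eta,O_r(n^{c'}\log n))$-sandwiched for every $\eta$. This is the counting bound of \cite[Section~3]{BGP25}. Suppose an assignment has $j\le n/2$ ones and a nonempty codeword $F$. Then $j\ge w_{\min}$. Counting the occurrences of a tuple of $R$ of weight $w_{\min}$ gives $\mu(F)=\Omega_r(\max(1,j)\,n^{-c'})$. The case of $j\le n/2$ zeros is symmetric. So there are at most $\exp(O_r(Pn^{c'}\log n))$ nonempty codewords of measure at most $P$, and the pairs $(F,F)$ suffice. In the $r$-partite model we use Lemma~\ref{lem:sandwich} instead.

In either model, put $\zeta=\eps^2/(72K^2)$, $\eta=\zeta/6$, and $m_0=\lceil100\Lambda/\eta^2\rceil$. This $m_0$ is within the claimed size, so we may assume $m>m_0$. When the conclusion of Lemma~\ref{lem:sample} holds, Claim~\ref{clm:mixing} and Lemma~\ref{lem:energy} give, for every $x$,
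\[
|\mathcal E_{\hmu}(x)-\mathcal E_\mu(x)|\le\sqrt{8\zeta}\left(\int_0^1\sqrt{\mu(F_\theta)}\,d\theta\right)^2\le\frac\eps3\,\mathcal E_\mu(x).
\]
With probability at least $0.98$, this holds both for the whole instance and for its first $m_0$ constraints. The latter, each with weight $m/m_0$, form a $(1\pm\eps)$ spectral sparsifier.
\end{proof}

\section{Sparsifiability of Semi-Random Instances}\label{sec:semi}

In this section we prove Theorem~\ref{thm:semi}. Implied constants may depend on $R$ and $\eps$.

\subsection{Proof of the Lower Bound}

Lemma~\ref{lem:lower} gives $s^*=\Omega(\min(m,n^c))$. So we may assume that $R$ is fragile and that $p\min(m,n^{c+1})>2^r\min(m,n^c)$. This implies $m>n^c$ and $pn>2^r$. Take $i,t,t',z$ from Definition~\ref{def:fragile}. Note that $c\le r-1$, since otherwise $T=[r]\setminus\{i\}$ would give $t\notin R$.

A \emph{block} is a tuple $b\in\prod_{j\ne i}V_j$. Each block agrees in $c$ or more coordinates with at most $2^rn^{r-1-c}$ blocks. We can therefore greedily choose $g=\lfloor pn^c/2^r\rfloor\ge1$ blocks, any two of which agree in fewer than $c$ coordinates. Let $d=\lfloor m/n^c\rfloor$. For each chosen block, the adversary adds $d$ constraints that extend it, with their $i$th coordinates spread as evenly as possible over $V_i$. This uses $gd\le pm$ constraints.

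For a chosen block $b$ and a set $X\subseteq V_i$, define an assignment $\psi_{b,X}$. For $j\ne i$, it gives $t_j$ to the variable $b_j$ and $z_j$ to the rest of $V_j$. On $V_i$, it gives $t_i$ to $X$ and $t'_i$ to the complement.

Call a constraint \emph{close} to $b$ if it agrees with $b$ in at least $c$ coordinates, and \emph{very close} if it agrees in more than $c$. By fragility, $\psi_{b,X}$ satisfies only close constraints. By the second item of Fact~\ref{fact:tame}, applied to $R$ with $u=t$, $y=z[t_{\{i\}}]$, and $y'=z[t'_{\{i\}}]$, only very close constraints depend on $X$.

The expected numbers of random constraints that are close and very close to $b$ are at most $2^rd$ and $2^rd/n$, respectively. Call $b$ \emph{quiet} if these numbers are at most $2^{r+9}d$ and $d/4$. By Markov's inequality, each block fails to be quiet with probability at most $1/200$ for large $n$. So with probability at least $0.99$, at least half of the chosen blocks are quiet.

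Let $b$ be quiet, and suppose a sparsifier has fewer than $\min(d,n)/4$ constraints close to $b$. Let $X$ consist of the variables of $V_i$ that occur in none of them. The sparsifier gives the same value to $\psi_{b,X}$ and $\psi_{b,\emptyset}$.

In the instance itself, the first assignment satisfies more than $d-\lceil d/n\rceil\min(d,n)/4\ge d/2$ adversarial constraints, and the second satisfies none. The contribution of the random constraints changes by at most $d/4$. So the two values differ by more than $d/4$, while both are at most $2^{r+10}d$. For $\eps\le2^{-r-13}$, this is a contradiction.

Each constraint is close to at most $2^r$ chosen blocks. Hence every sparsifier has size $\Omega(g\min(d,n))=\Omega(p\min(m,n^{c+1}))$.

\subsection{Proof of the Upper Bound}

\begin{claim}\label{clm:counting}
If $R$ is not fragile, then for every $\lambda\ge1/4$ there are at most $n^{O(\lambda)}$ codewords of measure at most $\lambda n^{-c}$.
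\end{claim}

\begin{proof}
If $\lambda>n/(256r)$, the trivial bound $|D|^{nr}$ suffices. Otherwise, let $\psi$ be an assignment whose codeword $F$ is nonempty and has measure at most $\lambda n^{-c}$. Take the flats from Theorem~\ref{thm:structure}, and call a variable special if one of these flats fixes a coordinate to it. There are at most $16c\lambda<n$ special variables, and every point of $F$ uses at least $c$ of them. Fix a point $y$ that uses none.

Suppose that $u\in F$ and $u'\notin F$ differ only in coordinate $i$, and that neither $u_i$ nor $u'_i$ is special. For $T\subseteq[r]\setminus\{i\}$ with $|T|<c$, the points $y[u_{T\cup\{i\}}]$ and $y[u'_{T\cup\{i\}}]$ use fewer than $c$ special variables, so they are not in $F$. The tuples $\psi(u)$, $\psi(u')$, and $\psi(y)$ then show that $R$ is fragile, a contradiction.

So we can replace the non-special coordinates of any point by those of $y$, one at a time, without changing its membership in $F$. Thus $F$ is determined by the special variables, their symbols, and the tuple $\psi(y)$. There are $n^{O(\lambda)}$ choices for these data.
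\end{proof}

By Lemmas~\ref{lem:sample} and~\ref{lem:sandwich}, there is $m_0=O(n^c\log n)$ such that the following holds with probability at least $0.98$ when $m>m_0$. The instance $C_0$ has a $(1\pm\eps/2)$ sparsifier of size $m_0$, and every codeword $F$ contains at least $m\mu(F)/2$ constraints of $C_0$. If $m\le m_0$, we simply keep all of the at most $2m$ constraints. So assume that $m>m_0$ and that this event holds.

Let $\ell=n$ if $R$ is fragile, and $\ell=\log n$ otherwise. In both cases, for $\lambda\ge1/4$, there are at most $e^{O(\lambda\ell)}$ codewords of measure at most $\lambda n^{-c}$. This is trivial in the first case and is Claim~\ref{clm:counting} in the second.

Fix any choice of adversarial constraints. Keep each one independently with probability $\rho=\min(1,\kappa\ell n^c/m)$ and give it weight $1/\rho$, where $\kappa$ is a large constant. If $\rho=1$, this causes no error. Otherwise, consider a nonempty codeword of measure $\lambda n^{-c}$, and let $W$ be its value in the whole semi-random instance. Then $W\ge m\lambda n^{-c}/2$, and the sampled adversarial value has variance at most $W/\rho$. By Claim~\ref{clm:bern}, its error exceeds $\eps W/2$ with probability at most
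\[
2e^{-\Omega(\rho W)}\le2e^{-\Omega(\kappa\lambda\ell)}.
\]
For large $\kappa$, a union bound over dyadic ranges of $\lambda\ge1/4$ gives total failure probability at most $1/4$. With probability at least $1/2$, at most $2\rho pm$ adversarial constraints are kept. Adding the sparsifier of $C_0$ gives
\[
s^*\le m_0+2\rho pm=O\big(n^c\log n+p\min(m,\ell n^c)\big).
\]
This is the claimed bound in both cases. \qed

\end{document}
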